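\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbY}{\mathbb{Y}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\rvar}{r\text{-var}}

\title{A Short Proof of the\\ Rough Functional Breuer--Major Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
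We give a short proof of the rough functional Breuer--Major theorem of Elad Altman, Klose, and Perkowski~(2026). It rests on one bound for the expectation of a product of four functions of correlated Gaussians, obtained by splitting off independent noise and applying H\"older's and Nelson's inequalities. The resulting second moment estimate gives tightness. It also shows that the second-order process is close to a Riemann sum of the first-order process plus a deterministic drift, which identifies the limit. The proof uses no Malliavin calculus and no diagram formula, and it weakens the hypothesis $f_k\in\mathbb{D}^{d,4}(\gamma)$ to $f_k\in L^4(\gamma)$.
\end{abstract}

\noindent\emph{Key words and phrases.} Breuer--Major theorem, rough paths, rough invariance principles, hypercontractivity.

\smallskip
\noindent\emph{2020 Mathematics Subject Classification.} 60F17, 60L20, 60G15.

\section{Introduction}

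Sums of functions of a stationary Gaussian sequence can obey the central limit theorem even when the sequence has long memory. What matters is the balance between the decay of correlations and the Hermite expansion of the function. Let $\gamma=\mathcal{N}(0,1)$ and let $H_q$ be the monic Hermite polynomials. A function $f\in L^2(\gamma)$ has \emph{Hermite rank at least $d$} if it is orthogonal to $H_0,\dots,H_{d-1}$.

\begin{theorem}[Breuer--Major \cite{BM83}]\label{thm:BM}
Let $(G_i)_{i\in\Z}$ be a stationary Gaussian sequence with marginal law $\gamma$ and covariance function in $\ell^d(\Z)$, where $d\ge1$. If $f\in L^2(\gamma)$ has Hermite rank at least $d$, then $n^{-1/2}\sum_{0\le i<n}f(G_i)$ converges in law to a centred normal variable with variance $\sum_{u\in\Z}\E[f(G_0)f(G_u)]\in[0,\infty)$.
\end{theorem}

To pass to the limit in a difference equation driven by such sums, one also needs their iterated sums to converge, in a rough path topology. Elad Altman, Klose, and Perkowski~\cite{AKP26} proved that they do. This article gives a simpler proof of their theorem.

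\paragraph{Main result.}
Let $X_i=(X_i^{(1)},\dots,X_i^{(m)})$, $i\in\Z$, be a centred stationary Gaussian sequence in $\R^m$, possibly degenerate. Write $\rho_{k,\ell}(u)=\E[X_0^{(k)}X_u^{(\ell)}]$ and assume $\rho_{k,k}(0)=1$. Given $f_1,\dots,f_m\colon\R\to\R$, set
\[
\xi_i:=\bigl(f_1(X_i^{(1)}),\dots,f_m(X_i^{(m)})\bigr),
\]
and define $\bS_N=(S_N,\bbS_N)$ on $[0,1]$ by
\[
S_N(t):=\frac1{\sqrt N}\sum_{0\le i<\fl{Nt}}\xi_i,\qquad
\bbS_N(t):=\frac1N\sum_{0\le i<j<\fl{Nt}}\xi_i\otimes\xi_j .
\]
The limit is described by the matrices
\[
\Delta(u):=\E[\xi_0\otimes\xi_u],\qquad
\Gamma:=\sum_{u\ge1}\Delta(u),\qquad
\Sigma:=\Delta(0)+\Gamma+\Gamma^\top=\sum_{u\in\Z}\Delta(u).
\]
The space $\mathcal{D}^{\rvar}([0,1];\R^m)$ of c\`adl\`ag rough paths is recalled in Section~\ref{s:topologies}.

\begin{theorem}[Rough functional Breuer--Major theorem]\label{thm:main}
Let $d\ge1$ and suppose that, for all $k,\ell\in\{1,\dots,m\}$,
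\begin{enumerate}
\item[(1)] $f_k\in L^4(\gamma)$ has Hermite rank at least $d$;
\item[(2)] $\rho_{k,\ell}\in\ell^d(\Z)$.
\end{enumerate}
Then, for every $r>2$, $\bS_N$ converges in law in $\mathcal{D}^{\rvar}([0,1];\R^m)$ to $\bB=(B,\bbB)$, where $B$ is a Brownian motion with covariance matrix $\Sigma$ and, with It\^o integration,
\[
\bbB(t)=\int_0^tB(s)\otimes\mathrm{d}B(s)+t\,\Gamma .
\]
\end{theorem}

\begin{remark}[On the assumptions]
The main theorem of \cite{AKP26} is the same statement with $L^4(\gamma)$ replaced by the smaller Malliavin--Sobolev space $\mathbb{D}^{d,4}(\gamma)$. Its authors leave open whether differentiability is needed, and Theorem~\ref{thm:main} shows that it is not. For instance, $\operatorname{sign}(x)$ is now allowed with $d=1$, and $|x|-\sqrt{2/\pi}$ with $d=2$. We do not treat functions outside $L^4(\gamma)$, for which \cite{AKP26} indicates a variant when $d\le2$.
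\end{remark}

\paragraph{Discussion and relation to the literature.}
Functional convergence of the first level $S_N$ was proved by Nourdin and Nualart~\cite{NN20} for functions in $L^p(\gamma)$, $p>2$. After partial results in \cite{MPZ26}, finite variance was shown to suffice by Milesis and Zheng~\cite{MZ26} and by Ben Hariz~\cite{BH26}. For the second level, Gehringer, Li, and Sieber~\cite{GLS22} use martingale approximation under decay conditions on Hermite coefficients and on conditional expectations. A rough path limit for scalar walks with $p>6$, due to Benning and Nourdin, is reported in \cite[Section~1]{MZ26}.

The closest work is \cite{AKP26}. There, tightness comes from a product formula for iterated divergences and Meyer's inequality. The limit is identified by reducing to finite chaos through repeated integration by parts and then computing all moments of the signature. None of these steps is needed below.

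Several of our ingredients have predecessors. Bounds for products of functions of weakly correlated Gaussians go back to Taqqu~\cite[Lemma~4.5]{Taq77} and were extended in \cite{Sou01,BS13}; they are derived from the diagram formula. Our Lemma~\ref{lem:four} is a bound of this kind which allows arbitrary correlations. It can be read as a four-factor form of Gebelein's inequality~\cite{Geb41}; see \cite{CDP15} for related links between Gaussian H\"older inequalities and hypercontractivity. The split into pairings and trees in Section~\ref{s:moment} mirrors the regular and irregular diagrams of \cite{BM83}, and sums over trees also appear in \cite{AKP26}. Cutting iterated or weighted sums into blocks is a familiar device, see for example \cite{FK24,LT20}. The chaining and interpolation arguments of Section~\ref{s:tight} are standard \cite{FV10,CFKMZ22}, and we include their proofs.

\paragraph{Strategy of proof.}
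Everything about the second level follows from Theorem~\ref{thm:moment}, which bounds the second moment of $\sum_{(i,j)\in A}\xi_i\otimes\xi_j$ for an \emph{arbitrary} set $A$ of pairs.
\begin{enumerate}
\item[(1)] \emph{Tightness.} Taking for $A$ a square or a triangle gives Kolmogorov-type bounds for the two levels of $\bS_N$.
\item[(2)] \emph{Finite-dimensional distributions.} Cut time into $K$ blocks. Pairs $i<j$ in different blocks form a Riemann sum of $S_N$, which leads to the It\^o integral. Pairs in the same block at bounded distance give $t\Gamma$ by the ergodic theorem. Taking for $A$ the remaining pairs shows that they are negligible.
\end{enumerate}

\paragraph{Organisation of the article.}
Section~\ref{s:prelim} lists the classical results we use and proves the four-point bound. Section~\ref{s:tight} contains the moment estimate and tightness. Section~\ref{s:fdd} identifies the limit and completes the proof of Theorem~\ref{thm:main}.

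\section{Preliminaries and auxiliary results}\label{s:prelim}

\subsection{Notation}

The assumptions of Theorem~\ref{thm:main} are in force throughout. Vectors and tensors carry the Euclidean norm, so $|x\otimes y|=|x|\,|y|$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ or $L^p(\gamma)$. Constants implicit in $\lesssim$ depend only on $d$, the law of $X$, the functions $f_k$, and the variation exponents. Put
\[
w(u):=\max_{k,\ell}|\rho_{k,\ell}(u)|^{d/2},\qquad
\varepsilon_n:=\frac1n\Bigl(\sum_{|u|<n}w(u)\Bigr)^2 .
\]
Then $w$ is even, $0\le w\le1$, and $w\in\ell^2(\Z)$. For every $L$, the Cauchy--Schwarz inequality gives $\sqrt{\varepsilon_n}\le(2L+1)n^{-1/2}+(2\sum_{|u|>L}w(u)^2)^{1/2}$. Hence $\varepsilon_n\to0$.

Since $\E[H_q(X_0^{(k)})H_{q'}(X_u^{(\ell)})]=q!\,\rho_{k,\ell}(u)^q\,\mathbf{1}_{q=q'}$, we also have
\begin{equation}\label{e:Delta}
|\Delta_{k,\ell}(u)|\le\|f_k\|_2\,\|f_\ell\|_2\,w(u)^2 .
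\end{equation}
In particular, the series defining $\Gamma$ and $\Sigma$ converge absolutely.

\subsection{Classical results}

Besides Theorem~\ref{thm:BM} and basic properties of Brownian motion and its It\^o lift, we use the following four facts.

\begin{enumerate}
\item[(F1)] \emph{Hypercontractivity} \cite{Nel73}. For $\lambda\in[0,1]$ and $G\sim\gamma$, let $T_\lambda h(x):=\E[h(\lambda x+\sqrt{1-\lambda^2}\,G)]$. Then $T_\lambda H_q=\lambda^qH_q$, the operator $T_\lambda$ is a contraction of $L^4(\gamma)$, and $\|T_{1/\sqrt3}\,h\|_4\le\|h\|_2$.

\item[(F2)] \emph{Mean ergodic theorem.} If $F$ is a square-integrable function of $X$ and $\tau$ is the shift, then $n^{-1}\sum_{0\le i<n}F(\tau^iX)\to\E[F(X)]$ in $L^2$. (The sequence $X$ is mixing: as $\rho_{k,\ell}(u)\to0$, polynomials in $X$ decorrelate under the shift, and they are dense in $L^2$.)

\item[(F3)] \emph{Peccati--Tudor theorem} \cite{PT05}, \cite[Theorem~6.2.3]{NP12}. Consider a sequence of random vectors, each coordinate of which lies in a Wiener chaos of fixed positive order. If the covariance matrices converge to $C$ and the $a$-th coordinate converges in law to $\mathcal{N}(0,C_{aa})$ for every $a$, then the vectors converge in law to $\mathcal{N}(0,C)$.

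\item[(F4)] \emph{Approximation in law} \cite[Theorem~3.2]{Bil99}. For separably valued random elements of a metric space, suppose that $U_N^K\to U^K$ in law as $N\to\infty$, that $U^K\to U$ in law as $K\to\infty$, and that $\lim_K\limsup_N\mathbb{P}(\operatorname{dist}(U_N,U_N^K)>\delta)=0$ for all $\delta>0$. Then $U_N\to U$ in law.
\end{enumerate}

The vector form of Theorem~\ref{thm:BM} is well known, cf.~\cite{Arc94}. We recall how it follows from the scalar one.

\begin{proposition}\label{p:first}
The finite-dimensional distributions of $S_N$ converge to those of $B$.
\end{proposition}

\begin{proof}
For fixed $u$, the number of $i$ with $0\le i<\fl{Ns}$ and $0\le i+u<\fl{Nt}$ is at most $N$ and equals $N\min(s,t)+O(1)$. By \eqref{e:Delta} and dominated convergence, $\E[S_N(s)\otimes S_N(t)]\to\min(s,t)\Sigma$. In the same way, the covariances of the variables $N^{-1/2}\sum_{0\le i<\fl{Nt}}H_q(X_i^{(k)})$, $q\ge d$, converge. Each of these variables is asymptotically normal by Theorem~\ref{thm:BM}, so any finite collection is jointly asymptotically normal by (F3). This proves the claim for polynomials $f_k$.

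In general, truncate the Hermite expansions at order $M$. By \eqref{e:Delta}, this changes $S_N(t)$ by a quantity that tends to $0$ in $L^2$ as $M\to\infty$, uniformly in $N$, and the truncated covariance matrices tend to $\Sigma$. Now apply (F4).
\end{proof}

\subsection{A four-point bound}

Let $Z=(Z_1,\dots,Z_4)$ be a centred Gaussian vector with unit variances. Denote by $\theta_a$ the $L^2$-norm of the orthogonal projection of $Z_a$ onto $\operatorname{span}\{Z_b:b\ne a\}$. When $\theta_a$ is small, $Z_a$ consists mostly of independent noise, and averaging over this noise shrinks functions of high Hermite rank. The next lemma does this for all four coordinates at once.

\begin{lemma}\label{lem:four}
If $h_1,\dots,h_4\in L^4(\gamma)$ have Hermite rank at least $d$, then
\[
\Bigl|\E\prod_{a=1}^4h_a(Z_a)\Bigr|\le\prod_{a=1}^4(12\,\theta_a)^{d/2}\,\|h_a\|_4 .
\]
\end{lemma}

\begin{proof}
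If some $\theta_a=0$, then $Z_a$ is independent of the other coordinates and both sides vanish. Otherwise define $\lambda_a\in(0,1]$ by $\lambda_a^2:=\min(1,4\theta_a)$. We claim that
\begin{equation}\label{e:psd}
\E\Bigl(\sum_ax_aZ_a\Bigr)^2\ge\sum_a(1-\lambda_a^2)\,x_a^2\qquad\text{for all }x\in\R^4 .
\end{equation}
Let $U:=\{a:\theta_a<1/4\}$ and $W:=\sum_{a\notin U}x_aZ_a$. For distinct $a,b\in U$, the definition of $\theta_a$ gives
\begin{align*}
2\,|x_a\E[Z_aW]|&\le2\,|x_a|\,\theta_a\|W\|_2\le\tfrac14\|W\|_2^2+4\theta_a^2x_a^2\le\tfrac14\|W\|_2^2+\theta_ax_a^2,\\
|x_ax_b\E[Z_aZ_b]|&\le|x_ax_b|\min(\theta_a,\theta_b)\le\tfrac12(\theta_ax_a^2+\theta_bx_b^2).
\end{align*}
Expand the square of $W+\sum_{a\in U}x_aZ_a$ and use these bounds on the cross terms. Since $|U|\le4$, the left side of \eqref{e:psd} is at least $\sum_{a\in U}(1-\theta_a-3\theta_a)x_a^2$, which is the right side.

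By \eqref{e:psd}, the matrix $\operatorname{Cov}(Z)-\operatorname{diag}(1-\lambda_a^2)$ is a covariance matrix, with diagonal entries $\lambda_a^2$. Hence $Z$ has the law of
\[
\bigl(\lambda_aZ_a'+\sqrt{1-\lambda_a^2}\,G_a\bigr)_{a=1}^4,
\]
where $Z'$ is a centred Gaussian vector with unit variances and $G_1,\dots,G_4\sim\gamma$ are independent of each other and of $Z'$. Integrating out the $G_a$ and applying H\"older's inequality, we get
\[
\Bigl|\E\prod_ah_a(Z_a)\Bigr|=\Bigl|\E\prod_a(T_{\lambda_a}h_a)(Z_a')\Bigr|\le\prod_a\|T_{\lambda_a}h_a\|_4 .
\]
It remains to see that $\|T_\lambda h\|_4\le(\sqrt3\lambda)^d\|h\|_4$ whenever $h$ has Hermite rank at least $d$. If $\sqrt3\lambda\ge1$, this holds because $T_\lambda$ is a contraction. If $\sqrt3\lambda<1$, then (F1) gives $\|T_\lambda h\|_4\le\|T_{\sqrt3\lambda}h\|_2\le(\sqrt3\lambda)^d\|h\|_2$.
\end{proof}

For coordinates of the stationary sequence $X$, the numbers $\theta_a$ are controlled by pairwise correlations.

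\begin{corollary}\label{c:four}
Uniformly in $i_1,\dots,i_4\in\Z$ and $k_1,\dots,k_4\in\{1,\dots,m\}$,
\[
\Bigl|\E\prod_{a=1}^4f_{k_a}\bigl(X_{i_a}^{(k_a)}\bigr)\Bigr|\lesssim\prod_{a=1}^4\max_{b\ne a}w(i_a-i_b).
\]
\end{corollary}

\begin{proof}
There is $\kappa>0$ such that the covariance matrix of any linearly independent family of at most three variables $X_i^{(k)}$ has all eigenvalues at least $\kappa$. Indeed, suppose that the least eigenvalue tends to $0$ along a sequence of such families. Pass to a subsequence along which the size and the upper indices are constant, and each difference of time indices is either constant or tends to infinity in modulus. By stationarity and $\rho_{k,\ell}(u)\to0$, the covariance matrices converge to a block diagonal matrix whose blocks are principal submatrices of every term of the subsequence. The limit is therefore positive definite, a contradiction.

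Now let $Z_a:=X_{i_a}^{(k_a)}$. Fix $a$ and select a basis of $\operatorname{span}\{Z_b:b\ne a\}$ among the $Z_b$. Let $C$ be its covariance matrix and $v$ the vector of its covariances with $Z_a$. Then
\[
\theta_a^2=v^\top C^{-1}v\le\frac3\kappa\max_{b\ne a}|\E[Z_aZ_b]|^2 .
\]
Thus $\theta_a^{d/2}\lesssim\max_{b\ne a}w(i_a-i_b)$, and Lemma~\ref{lem:four} applies.
\end{proof}

\section{Tightness}\label{s:tight}

We prove tightness in the form in which it will be used: $\bS_N$ is close in $r$-variation to its restriction to a fixed time grid, uniformly for large $N$.

\subsection{Variation topologies on rough paths}\label{s:topologies}

Let $\bY=(Y,\bbY)\colon[0,1]\to\R^m\oplus(\R^m)^{\otimes2}$ be c\`adl\`ag with $\bY(0)=0$. Its increments are $Y(s,t):=Y(t)-Y(s)$ and $\bbY(s,t):=\bbY(t)-\bbY(s)-Y(s)\otimes Y(s,t)$. They satisfy Chen's relation
\begin{equation}\label{e:chen}
\bbY(s,t)=\bbY(s,u)+\bbY(u,t)+Y(s,u)\otimes Y(u,t),\qquad s\le u\le t .
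\end{equation}
Consequently $\|\bY(s,t)\|:=\max\{|Y(s,t)|,|\bbY(s,t)|^{1/2}\}$ is subadditive:
\begin{equation}\label{e:subadd}
\|\bY(s,t)\|\le\|\bY(s,u)\|+\|\bY(u,t)\| .
\end{equation}
With suprema over the partitions $\mathcal{P}$ of $[s,t]$ in the first line and of $[0,1]$ in the second, set
\begin{align*}
V_p(\bY;[s,t])&:=\sup_{\mathcal{P}}\Bigl(\sum_{[u,v]\in\mathcal{P}}\|\bY(u,v)\|^p\Bigr)^{1/p},\\
\|\bY;\tilde\bY\|_{\rvar}&:=\sup_{\mathcal{P}}\Bigl(\sum_{[u,v]\in\mathcal{P}}|Y(u,v)-\tilde Y(u,v)|^r\Bigr)^{1/r}
+\sup_{\mathcal{P}}\Bigl(\sum_{[u,v]\in\mathcal{P}}|\bbY(u,v)-\tilde\bbY(u,v)|^{r/2}\Bigr)^{2/r}.
\end{align*}
The space $\mathcal{D}^{\rvar}([0,1];\R^m)$ consists of the paths with $V_r(\bY;[0,1])<\infty$. Its metric \cite{CFKMZ22,AKP26} is the infimum of $\sup_t|\omega(t)-t|+\|\bY;\tilde\bY\circ\omega\|_{\rvar}$ over increasing homeomorphisms $\omega$ of $[0,1]$. This is at most $\|\bY;\tilde\bY\|_{\rvar}$, so it suffices to prove convergence in law for the metric $\|\cdot\,;\cdot\|_{\rvar}$.

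For $K\in\mathbb{N}$, write $t':=\fl{Kt}/K$ and define the step path $(\pi_K\bY)(t):=\bY(t')$.

\begin{lemma}\label{lem:interp}
Let $2<p<r$, $V:=V_p(\bY;[0,1])$, and $\eta_K:=\sup_t\|\bY(t',t)\|$. Then
\[
\|\bY;\pi_K\bY\|_{\rvar}\le4\,\eta_K^{1-p/r}\,V^{p/r}\,(1+V).
\]
\end{lemma}

\begin{proof}
The increment of $\pi_K\bY$ over $[s,t]$ is $\bY(s',t')$. Let $\psi(s,t):=\|\bY(s,t)\|+\|\bY(s',t')\|$. Then $\sum_{[s,t]\in\mathcal{P}}\psi(s,t)^p\le(2V)^p$ for every partition of $[0,1]$. Split $[s',t]$ once at $s$ and once at $t'$. By \eqref{e:chen} and $\eta_K\le V$,
\[
|Y(s,t)-Y(s',t')|\le\min\{2\eta_K,\psi(s,t)\},\qquad
|\bbY(s,t)-\bbY(s',t')|\le\min\{4\eta_KV,\psi(s,t)^2\}.
\]
Now use $\min\{x,y\}\le x^{1-p/r}y^{p/r}$ and sum over the partition.
\end{proof}

\subsection{Tightness result}

The following estimate is the core of the article.

\begin{theorem}\label{thm:moment}
For every set $I$ of $n\ge1$ consecutive integers and every $A\subseteq I\times I$,
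\begin{equation}\label{e:moment}
\E\Bigl|\sum_{(i,j)\in A}\xi_i\otimes\xi_j\Bigr|^2\lesssim\Bigl(\sum_{(i,j)\in A}w(j-i)^2\Bigr)^2+|A|+\varepsilon_nn^2 .
\end{equation}
\end{theorem}

We prove it in Section~\ref{s:moment}, after drawing the consequence for tightness.

\begin{corollary}\label{c:tight}
For all $r>2$ and $\delta>0$,
\[
\lim_{K\to\infty}\limsup_{N\to\infty}\mathbb{P}\bigl(\|\bS_N;\pi_K\bS_N\|_{\rvar}>\delta\bigr)=0 .
\]
\end{corollary}

\begin{proof}
Fix $2<p<\min(r,3)$. For an integer interval $J=\{a,\dots,b-1\}$ with $0\le a<b\le N$, let $\phi(J):=\|\bS_N(a/N,b/N)\|$. The right side of \eqref{e:moment} is $O(n^2)$ for every $A$. Taking $A=J\times J$ and $A=\{(i,j)\in J\times J:i<j\}$ therefore gives
\begin{equation}\label{e:incr}
\|\phi(J)\|_p\le\|\phi(J)\|_4\lesssim(|J|/N)^{1/2}.
\end{equation}

Given $s<t$, let $I:=\{\fl{Ns},\dots,\fl{Nt}-1\}$ and $n:=|I|$. Let $\mathcal{I}_j$ be the set of dyadic intervals $\{a2^j,\dots,(a+1)2^j-1\}$ contained in $I$, so that $|\mathcal{I}_j|\le n2^{-j}$. A partition of $[s,t]$ induces a partition of $I$ into intervals $J$. Each $J$ is the disjoint union of its maximal dyadic subintervals, of which there are at most two of each length. By \eqref{e:subadd} and Minkowski's inequality,
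\[
V_p(\bS_N;[s,t])\le2\sum_{j:\,2^j\le n}\Bigl(\sum_{D\in\mathcal{I}_j}\phi(D)^p\Bigr)^{1/p}.
\]
Taking $L^p$-norms and using \eqref{e:incr} and $p>2$, we obtain
\[
\|V_p(\bS_N;[s,t])\|_p\lesssim\sum_{j:\,2^j\le n}(n2^{-j})^{1/p}\,(2^j/N)^{1/2}\lesssim(n/N)^{1/2}\le(t-s+1/N)^{1/2}.
\]
So the quantities in Lemma~\ref{lem:interp}, taken for $\bY=\bS_N$, satisfy $\E[V^p]\lesssim1$ and
\[
\limsup_{N\to\infty}\E[\eta_K^p]\le\limsup_{N\to\infty}\sum_{j=0}^{K-1}\E\Bigl[V_p\bigl(\bS_N;[\tfrac jK,\tfrac{j+1}K]\bigr)^p\Bigr]\lesssim K^{1-p/2}.
\]
The claim follows from that lemma and Markov's inequality.
\end{proof}

\subsection{Proof of the moment estimate}\label{s:moment}

\begin{proof}[Proof of Theorem~\ref{thm:moment}]
Write $w_{ab}:=w(i_a-i_b)$ and $\mu_a:=\max_{b\ne a}w_{ab}$. Expanding the square and applying Corollary~\ref{c:four}, we bound the left side of \eqref{e:moment} by a constant times
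\[
\sum_{(i_1,i_2)\in A}\ \sum_{(i_3,i_4)\in A}\mu_1\mu_2\mu_3\mu_4 .
\]
For given $i_1,\dots,i_4$, choose $a\ne b$ with $w_{ab}$ maximal, so that $\mu_a=\mu_b=w_{ab}$. Call the other two labels $c$ and $e$. Either $\mu_c=\mu_e=w_{ce}$, or, after possibly exchanging $c$ and $e$, we have $\mu_c=w_{cc'}$ with $c'\in\{a,b\}$ and $\mu_e=w_{ee'}$ with $e'\in\{a,b,c\}$. Hence
\[
\mu_1\mu_2\mu_3\mu_4\le w_{12}^2w_{34}^2+w_{13}^2w_{24}^2+w_{14}^2w_{23}^2+\sum w_{ab}^2\,w_{cc'}\,w_{ee'},
\]
where the last sum runs over all orderings $(a,b,c,e)$ of $\{1,2,3,4\}$, all $c'\in\{a,b\}$, and all $e'\in\{a,b,c\}$. We sum each term over the indices.
\begin{itemize}
\item The term $w_{12}^2w_{34}^2$ gives exactly $\bigl(\sum_{(i,j)\in A}w(j-i)^2\bigr)^2$.
\item In the other two pairings, sum over $(i_3,i_4)\in\Z^2$ first. Each gives at most $|A|\,\|w\|_{\ell^2}^4$.
\item In a term $w_{ab}^2w_{cc'}w_{ee'}$, let all four indices range over $I$ and sum in the order $i_e,i_c,i_b,i_a$. The first two summations each contribute at most $\sum_{|u|<n}w(u)=\sqrt{n\varepsilon_n}$, the third at most $\|w\|_{\ell^2}^2$, and the last $n$. The total is at most $\|w\|_{\ell^2}^2\,\varepsilon_nn^2$.
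\end{itemize}
Adding these bounds proves \eqref{e:moment}.
\end{proof}

\section{Convergence of finite-dimensional distributions}\label{s:fdd}

\begin{theorem}\label{thm:fdd}
The finite-dimensional distributions of $\bS_N$ converge to those of $\bB$.
\end{theorem}

For $t\in[0,1]$, $K\in\mathbb{N}$, and a path $Y$ in $\R^m$, put $t_a:=at/K$ and
\[
R_K(Y,t):=\sum_{a=0}^{K-1}Y(t_a)\otimes\bigl(Y(t_{a+1})-Y(t_a)\bigr)+t\,\Gamma .
\]
We show that $\bbS_N(t)$ is close to $R_K(S_N,t)$. This reduces Theorem~\ref{thm:fdd} to Proposition~\ref{p:first}.

\subsection{A law of large numbers near the diagonal}

\begin{proposition}\label{p:lln}
For all $t\in[0,1]$ and $K\in\mathbb{N}$,
\[
\limsup_{N\to\infty}\|\bbS_N(t)-R_K(S_N,t)\|_2\lesssim K^{-1/2}.
\]
\end{proposition}

\begin{proof}
Divide $\{0,\dots,\fl{Nt}-1\}$ into the $K$ blocks $\{\fl{Nt_a},\dots,\fl{Nt_{a+1}}-1\}$. Let $P$ be the set of pairs $i<j$ that lie in a common block. The Riemann sum in $R_K(S_N,t)$ collects exactly the pairs $i<j$ in different blocks, so
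\[
\bbS_N(t)-R_K(S_N,t)=\frac1N\sum_{(i,j)\in P}\xi_i\otimes\xi_j-t\,\Gamma .
\]
Fix $L\in\mathbb{N}$ and let $\tau_L:=\sum_{u>L}w(u)^2$. We split $P$ according to the lag $j-i$.

\emph{Lags at most $L$.} For $1\le u\le L$, the set $P$ contains all but at most $Ku$ of the pairs $(i,i+u)$ with $0\le i<\fl{Nt}$. Moreover $\xi_0\otimes\xi_u\in L^2$, because $f_k\in L^4(\gamma)$. By (F2),
\[
\frac1N\sum_{(i,j)\in P,\ j-i\le L}\xi_i\otimes\xi_j\longrightarrow t\sum_{u=1}^L\Delta(u)\qquad\text{in }L^2 .
\]
By \eqref{e:Delta}, this limit differs from $t\Gamma$ by $O(\tau_L)$.

\emph{Lags greater than $L$.} The set $A:=\{(i,j)\in P:j-i>L\}$ satisfies $|A|\le N(N/K+1)$ and $\sum_{(i,j)\in A}w(j-i)^2\le N\tau_L$. Theorem~\ref{thm:moment} with $I=\{0,\dots,N-1\}$ and $\varepsilon_N\to0$ give
\[
\limsup_{N\to\infty}\Bigl\|\frac1N\sum_{(i,j)\in A}\xi_i\otimes\xi_j\Bigr\|_2\lesssim\tau_L+K^{-1/2}.
\]
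The implicit constants depend on neither $L$ nor $K$. Add the two contributions and let $L\to\infty$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:fdd} and~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:fdd}]
Fix a finite set $\mathcal{T}\subset[0,1]$. For fixed $K$, the vector $(S_N(t),R_K(S_N,t))_{t\in\mathcal{T}}$ is a continuous function of finitely many values of $S_N$. By Proposition~\ref{p:first}, it converges in law to $(B(t),R_K(B,t))_{t\in\mathcal{T}}$. As $K\to\infty$, we have $R_K(B,t)\to\bbB(t)$ in $L^2$, since left-point Riemann sums converge to the It\^o integral. Proposition~\ref{p:lln} supplies the last hypothesis of (F4), and so $(\bS_N(t))_{t\in\mathcal{T}}\to(\bB(t))_{t\in\mathcal{T}}$ in law.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply (F4) in the metric $\|\cdot\,;\cdot\|_{\rvar}$. The step path $\pi_K\bY$ is a continuous function of the values $\bY(j/K)$, $1\le j\le K$. Hence Theorem~\ref{thm:fdd} gives $\pi_K\bS_N\to\pi_K\bB$ in law for each $K$.

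Almost surely, $\bB$ is continuous and $V_p(\bB;[0,1])<\infty$ for every $p>2$. This holds for the It\^o lift of Brownian motion \cite[Chapter~3]{FH20}, and the term $t\Gamma$ does not affect it. Lemma~\ref{lem:interp} then gives $\pi_K\bB\to\bB$ almost surely. In particular $\bB$, like the step paths, is measurable and separably valued.

The last hypothesis of (F4) is Corollary~\ref{c:tight}. Therefore $\bS_N\to\bB$ in law for $\|\cdot\,;\cdot\|_{\rvar}$, and hence in $\mathcal{D}^{\rvar}([0,1];\R^m)$.
\end{proof}

\end{document}
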